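\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}\renewcommand{\S}{\mathbb S}
\newcommand{\B}{\mathcal B}\newcommand{\cH}{\mathcal H}\newcommand{\cP}{\mathcal P}
\newcommand{\mm}{\mathsf m}\newcommand{\bb}{\mathsf b}\newcommand{\kk}{\mathsf k}
\newcommand{\F}{\mathbf F}\newcommand{\dd}{\,\mathrm d}\newcommand{\tP}{\widetilde P}
\newcommand{\tPi}{\widetilde\Pi}\newcommand{\hE}{\widehat E}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Av}{Av}\DeclareMathOperator{\Id}{Id}

\begin{document}
\title{Derivation of a Macroscopic Ferrofluid Model: Demagnetizing Field and Kelvin Force for Interacting Brownian Dipoles}
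\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ Brownian magnetic spheres that translate, rotate and flip their spins in a Stokes flow. They interact through the fluid, a steric repulsion and the unscreened dipole--dipole potential, whose strength $\lambda$ between neighbors stays fixed as $N\to\infty$. We derive the closed equations of quasi-equilibrium ferrohydrodynamics, with self-consistent magnetic field and Kelvin force. Convergence holds as long as the limit is a smooth solution with values in a region where the thermodynamic pressure is smooth and nondegenerate. At low density and small $\lambda$, no assumption on the pressure is needed for the equations to hold up to an error $e^{-c/\lambda}$.
\end{abstract}

\tableofcontents

\section{Introduction}

Ferrofluids consist of magnetic grains, some ten nanometers in size, dispersed in a viscous liquid. A repulsive coating keeps the grains apart, thermal noise moves and turns them, and each grain creates a magnetic field that acts on all the others. Three levels of description are in use.
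\begin{itemize}
\item \emph{Macroscopic} models go back to Neuringer and Rosensweig \cite{NR}. The fluid is driven by the Kelvin force, the field solves the equations of magnetostatics, and the magnetization is given by an equation of state. Later versions let the concentration evolve by transport, diffusion and magnetophoresis \cite{PT,GW}.
\item \emph{Multiscale} models keep the distribution of orientations as an unknown.
\item \emph{Microscopic} models follow each grain.
\end{itemize}
Girodroux-Lavigne and H\"ofer \cite{GH} passed rigorously from the third level to the second, for fixed and well separated centers, without Brownian motion and without the field of the particles. They note that this field is a singular interaction which may be hard to treat, and that closed macroscopic equations require a closure or a further singular limit.

\paragraph{Summary of the main result}
We pass from the third level to the first, with moving particles, Brownian motion and the internal field. The dipolar energy of two neighbors remains comparable to the thermal energy. By homogeneity of the dipole kernel, this is the regime in which the demagnetizing field changes the magnetization at leading order. Neighbors then stay correlated, so the limit is not of mean-field type.

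We show that these correlations enter the limit only through one scalar function, the equilibrium pressure $P$ of the dipolar gas. Theorem~\ref{thm:main} gives convergence of concentration, magnetization, field and fluid velocity where $P$ is smooth, and an error bound where $P$ is merely close to a smooth function. Theorem~\ref{thm:low} provides such a function at low density.

\paragraph{Comparison with the literature}
Homogenization results that couple the Stokes and Maxwell equations \cite{NV,DGJ} concern fixed periodic arrays. Moving inertialess particles without magnetic interactions are treated in \cite{H,M}, and the stress of Brownian particles in a simplified model in \cite{HLM}. Interactions of size $|x|^{-3}$ are known to invalidate mean-field models for the orientations \cite{HMS}. The modulated energy methods of \cite{S,BJW} need locally integrable potentials; for hypersingular repulsion in one dimension see \cite{MS}.

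Hydrodynamic limits for interacting Brownian particles begin with \cite{V}. The closest result to ours is that of Butt\`a and Lebowitz \cite{BL}, who use the relative entropy method of \cite{Y,OVY} for smooth solutions in the one-phase region. They consider a bounded short-range repulsion and a smooth Kac potential, without a fluid. A Kac potential does not affect local equilibrium. The dipole potential, in contrast, is equally strong on all scales and is not integrable at infinity, and it makes the equilibrium stress anisotropic.

In equilibrium, the thermodynamic limit for dipoles was obtained at zero field in \cite{G,BGW}, and on the lattice in an applied field in \cite{JQ}. Analyticity of the pressure of the lattice dipole gas was proved by renormalization \cite{GK,BY}. We know of no earlier derivation of evolution equations for a ferrofluid from particles with dipolar interactions.

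\subsection{Modeling of the microscopic problem}

The units are explained in Appendix~\ref{app}.

\paragraph{Particles}
Let $\T=\R^3/\Z^3$. Let $L\in2^{\mathbb N}$ be the ratio of the sample size to the range of the repulsion, and $\T_L=L\T$. The particles are balls $B_i=B_r(X_i)\subset\T$, $1\le i\le N$, with moments $m_i\in\S^2$. We write $x_i=LX_i$, $\omega=(x_i,m_i)_i$ and $\mathrm d\omega=\prod_i\mathrm dx_i\,\mathrm dm_i$, where $\mathrm dm$ is the uniform probability on $\S^2$. The configuration space is
\[
\Omega_N=\{\omega:\ |X_i-X_j|>4r\text{ for }i\ne j\}.
\]

\paragraph{Energy}
Let $-\Delta G_L=\delta_0-L^{-3}$ on $\T_L$, and let $K_L=-\nabla^2G_L$ be the periodic dipole kernel. Given $\lambda\ge0$ and an applied field $H_e(t,X)$, the energy is
\[
U=\sum_{i<j}\Big(V(x_i-x_j)+\lambda\,m_i\cdot K_L(x_i-x_j)m_j\Big)-\sum_im_i\cdot H_e(t,X_i).
\]
The steric potential $V\in C^2(\R^3\setminus\{0\})$ is even, nonnegative and vanishes for $|x|\ge1$. For some $\alpha>3$ it satisfies
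\begin{equation}\label{H1}\tag{H1}
V(x)\ge c|x|^{-\alpha}\ \text{ for }|x|\le\tfrac12,\qquad|\nabla^jV(x)|\le C|x|^{-\alpha-j}\ \text{ for }j=0,1,2 .
\end{equation}

\paragraph{Fluid equation}
Let $\mathcal V_\omega$ be the space of divergence-free fields in $H^1(\T)$ that have mean zero and are rigid motions on each $B_i$. For loads $\F=(F_i,T_i)_i$, define $u[\F]\in\mathcal V_\omega$ by
\begin{equation}\label{stokes}
\int_\T\nabla u[\F]:\nabla\phi=\langle\F,\phi\rangle:=L^{-3}\sum_i\Big(F_i\cdot\phi(X_i)+\tfrac12T_i\cdot\curl\phi(X_i)\Big)\quad\forall\phi\in\mathcal V_\omega .
\end{equation}
This is the Stokes problem with no-slip conditions, forces $L^{-3}F_i$ and torques $L^{-3}T_i$. A uniform pressure gradient balances the total force.

\paragraph{Particle evolution}
The particles perform Brownian dynamics with the full mobility defined by \eqref{stokes}, reflected at $\partial\Omega_N$. In addition, the flip $\tau_i\colon m_i\mapsto-m_i$ occurs at rate $c_i/\varepsilon$, where $c_i=\exp(\frac12(U-U\circ\tau_i))$ and $\varepsilon\in(0,\infty]$. For $\lambda=0$ these are the rates of \cite{GH}.

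Put $\nabla_\omega\psi=(\nabla_{X_i}\psi,\,m_i\times\nabla_{m_i}\psi)_i$. Let $p(t,\omega)$ be the density of the law with respect to $\mathrm d\omega$, and $\E$ the expectation. Following Batchelor \cite{Ba}, the loads including the Brownian ones, and the corresponding fluid velocity, are
\[
\F=-\nabla_\omega(\log p+U),\qquad u_N=u[\F].
\]
The Fokker--Planck equation reads
\begin{equation}\label{FP}
\frac{\mathrm d}{\mathrm dt}\E[\psi]=L^3\,\E\langle\nabla_\omega\psi,u_N\rangle+\frac1\varepsilon\sum_i\E[c_i(\psi\circ\tau_i-\psi)]\qquad\forall\psi\in H^1(\Omega_N).
\end{equation}
For fixed $N$ it is linear in $p$, has bounded coefficients and is uniformly parabolic (Lemma~\ref{lem:ell}). By Lions' theorem, every probability density $p(0)\in L^2$ gives a unique solution in $L^2(0,T;H^1)\cap C([0,T];L^2)$, which remains a probability density. We observe $u_N$ and
\[
\rho_N=L^{-3}\sum_i\delta_{X_i},\qquad M_N=L^{-3}\sum_im_i\delta_{X_i},\qquad H_N=H_e-\lambda\cP M_N,
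\]
where $\cP$ is the orthogonal projection onto gradients of periodic functions.

\subsection{Statement of the main result}

\paragraph{Effective equations}
For a chemical potential $\mu\in\R$ and a constant field $H_e\equiv H$, the pressure is
\begin{equation}\label{P}
P(\mu,H)=\lim_{L\to\infty}L^{-3}\log\sum_{n\ge0}\frac{e^{\mu n}}{n!}\int_{(\T_L\times\S^2)^n}e^{-U}\dd\omega .
\end{equation}
The limit exists by Lemma~\ref{lem:P}. Let $\tP$ be $P$ or an approximation of it. The ferrofluid equations with equation of state $\tP$ are
\begin{equation}\label{eff}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=\kappa\dv(\rho\nabla\mu),\\
&-\Delta u+\nabla\pi=(\nabla H)^TM,\qquad\dv u=0,\qquad\textstyle\int_\T u=0,\\
&H=H_e+\lambda\nabla\Phi,\qquad\dv(\nabla\Phi+M)=0,\\
&\rho=\partial_\mu\tP(\mu,H),\qquad M=\nabla_H\tP(\mu,H),
\end{aligned}\right.
\end{equation}
with $\Phi$ and $\nabla\pi$ periodic. A solution on $[0,T]$ is called \emph{$\delta_0$-regular} if the following holds.
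\begin{itemize}
\item The numbers $\lambda,\kappa$ and the $C^3([0,T]\times\T)$ norms of $\mu,\nabla\Phi,u,H_e$ are at most $1/\delta_0$.
\item On the $\delta_0$-neighborhood $\mathcal N$ of the range of $(\mu,H)$ we have $\|\tP\|_{C^3}\le1/\delta_0$, $\nabla^2\tP\ge0$, $\partial_\mu\tP\ge\delta_0$ and $\partial_\mu^2\tP\ge\delta_0$.
\end{itemize}

\paragraph{Assumptions on the scaling and the initial data}
As $L\to\infty$, we assume
\begin{equation}\label{H2}\tag{H2}
\frac N{L^3}\to\int_\T\rho(0),\qquad\kappa_L:=\frac1{6\pi rL^3}\to\kappa\in[0,\infty),\qquad rL^{1+3/\alpha}\to0 .
\end{equation}
Thus $N^{-1}\lesssim r\ll N^{-1/3-1/\alpha}$. Let $p^{\rm loc}$ be the probability density on $\Omega_N$ proportional to $\exp(-U(0)+\sum_i\mu(0,X_i))$. We assume
\begin{equation}\label{H3}\tag{H3}
L^{-3}\int p(0)\log\frac{p(0)}{p^{\rm loc}}\dd\omega\to0 .
\end{equation}
The flip parameter $\varepsilon$ may depend on $L$ in any way.

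\begin{theorem}\label{thm:main}
Assume \eqref{H1} and let $\delta_0>0$. There are $C,\eta_0>0$, depending only on $V$ and $\delta_0$, with the following property. Consider a $\delta_0$-regular solution of \eqref{eff} on $[0,T]$ with $\eta:=\sup_{\mathcal N}|P-\tP|\le\eta_0$, and assume \eqref{H2}--\eqref{H3}. Then
\begin{multline}\label{main}
\limsup_{L\to\infty}\Big(\sup_{t\le T}\E\big\|(\rho_N,M_N,H_N)-(\rho,M,H)\big\|_{H^{-2}(\T)}^2\\
+\int_0^T\E\|u_N-u\|_{L^2(\T)}^2\dd t\Big)\le Ce^{CT}\eta^{1/4}.
\end{multline}
In particular, the particle system converges to every regular solution of \eqref{eff} with $\tP=P$. No smallness of $\lambda$, of the density or of the field is required.
\end{theorem}

Let $z=e^\mu\sinh|H|/|H|$ be the pressure of the ideal gas.

\begin{theorem}\label{thm:low}
Assume \eqref{H1}. There are $z_0,C>0$, depending only on $V$, such that for each $\lambda\in[0,1]$ there is a convex real analytic function $\tP_\lambda$ on $\{z<z_0\}$, given by an explicit convergent series, with
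\[
|P-\tP_\lambda|\le Ce^{-3/\lambda},\quad|\tP_\lambda-z|\le Cz^2,\quad\|\tP_\lambda\|_{C^3}\le C,\quad\partial_\mu\tP_\lambda,\ \partial^2_\mu\tP_\lambda\ge z/2 .
\]
For $\lambda=0$ we have $\tP_0=P$. Consequently, for $\delta_0$-regular solutions with $\tP=\tP_\lambda$, the left-hand side of \eqref{main} is at most $C'e^{-c/\lambda}$ whenever $\lambda\le c$ and $T\le c/\lambda$. Here $c,C'>0$ depend only on $V$ and $\delta_0$.
\end{theorem}

\subsection{Discussion of the main result}

If $\curl H_e=0$, the force in \eqref{eff} is the Kelvin force $M\cdot\nabla H$. It contains the Maxwell field $H$, although a particle feels a different, fluctuating field. The near-field forces change the equation of state and otherwise only add a gradient. For $\tP=z$ one recovers the Langevin law $|M|=\rho(\coth|H|-1/|H|)$. For $\kappa=0$ and $\lambda>0$, the system is the inertialess Neuringer--Rosensweig model with transported concentration.

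Some regularity of $P$ is needed for \eqref{eff} with $\tP=P$ to have a classical meaning, and it corresponds to the one-phase assumption in \cite{OVY,BL}. We do \emph{not} prove that $P$ is $C^3$ when $\lambda>0$. This is expected at low density. It is a question about equilibrium alone, which probably requires a renormalization analysis as in \cite{GK,BY}.

Theorem~\ref{thm:low} does not depend on this question. Its error is smaller than every power of $\lambda$, whereas the internal field is of order $\lambda$. It also reaches the time scale $1/\lambda$, on which the internal field alone deforms the suspension when $H_e$ is uniform.

\paragraph{Limitations and possible generalizations}
The steric volume fraction is fixed, but the hydrodynamic volume fraction $Nr^3$ tends to zero. Hence there is no correction to the viscosity, and the magnetization relaxes instantly. Models with internal rotation are not covered. Unlike \cite{GH}, we treat only spheres and obtain no rate in $N$. We take the smooth solution of \eqref{eff} as given and do not study its lifespan.

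\subsection{Elements of the proof and outline of the rest of the paper}

We follow the relative entropy method \cite{Y}, written with a modulated free energy as in \cite{BJW}. The difficulty is to identify the microscopic stress. The usual route through infinite-volume Gibbs states is not available for a non-summable potential.

In Section~\ref{sec:loc} we smear the dipoles as in \cite{O} and write their energy as a minimum over divergence-free fields \cite{Br}. A pigeonhole argument in Fourier space shows that, on most scales, the minimizer can be cut along cubes at little cost. This step is related to the screening of Coulomb gases \cite{LS} and to the truncation in \cite{FM}. A cube then sees the rest of the system only through the mean of that field. Section~\ref{sec:mod} deduces that the modulated free energy is coercive.

Section~\ref{sec:fluid} treats the fluid with correctors in the spirit of \cite{A}. Section~\ref{sec:stress} contains the main step. We identify the Maxwell stress by comparing the partition functions of a cube and of a slightly deformed cube. This is a large deviation version of the classical scaling proof of the virial theorem, and it needs no uniqueness or mixing of Gibbs states.

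Section~\ref{sec:proof} concludes. There the two magnetostatic constraints remove the linear error terms, much as involutions do for conservation laws \cite{D}.

\subsection{Notation}

Constants $c,C$ and those implicit in $\lesssim$ depend only on $V$ and $\delta_0$. We use a large auxiliary parameter $J\in2^{\mathbb N}$, and $L$ is always large in terms of $J$. We write $o(1)$ for deterministic quantities with $\lim_{J\to\infty}\limsup_{L\to\infty}|o(1)|=0$, uniformly in $t\le T$. Our convention for gradients is $(\nabla v)_{lj}=\partial_jv_l$. Sans-serif letters denote fields in the microscopic variable $x$.

\section{Localization of the dipolar energy}\label{sec:loc}

Fix a radial probability density $\chi\in C_c^\infty(B_{1/2})$ and let $K=-\nabla^2(4\pi|x|)^{-1}$. For a configuration $\omega$ of $n$ particles, put
\begin{gather*}
\mm_\omega=\sqrt\lambda\sum_im_i\chi(\cdot-x_i),\qquad W(\omega)=\sum_{i<j}W_{ij}(x_i-x_j)-\tfrac\lambda6\|\chi\|_2^2\,n,\\
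W_{ij}=V+\lambda\,m_i\cdot(K-K*\chi*\chi)m_j .
\end{gather*}
By the mean value property, $W_{ij}$ vanishes for $|x|\ge1$ and does not change if $K$ is replaced by $K_L$. Moreover, $K_L$ is the kernel of $\cP$, and $K_L*\chi*\chi(0)=\frac13(\|\chi\|_2^2-L^{-3})\Id$ by cubic symmetry. Hence
\begin{equation}\label{split}
U=W(\omega)+\frac12\int_{\T_L}|\bb_\omega-\mm_\omega|^2-\sum_im_i\cdot H_e(X_i),\qquad\bb_\omega:=\mm_\omega-\cP\mm_\omega .
\end{equation}
Here and below we drop a term $\lambda n/(6L^3)$, which affects neither the dynamics nor the limit \eqref{P}. The field $\bb_\omega$ minimizes the integral in \eqref{split} among divergence-free fields, and $\kk_\omega:=\bb_\omega-\mm_\omega$ is a gradient.

We measure the size of a configuration by
\[
S(\omega)=\sum_iS_i(\omega),\qquad S_i(\omega)=1+\sum_{j\ne i,\ |x_i-x_j|<2}|x_i-x_j|^{-\alpha}.
\]

\begin{lem}\label{lem:stab}
We have $cS-Cn\le W\le CS$, and the same bounds hold for $\sum_{i<j}V(x_i-x_j)$. Moreover, $\|\mm_\omega\|_2^2+\sum_qn_q^2\lesssim S$, where $n_q$ counts the particles in the cubes $q$ of any unit grid.
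\end{lem}

\begin{proof}
Let $n_2$ be the number of pairs at distance less than $2$. The upper bounds follow from \eqref{H1} and $n_2\le2^\alpha S$. Since $\alpha>3$, both $W_{ij}$ and $V$ are at least $c|x|^{-\alpha}-C$ for $|x|<2$. This gives the lower bound $cS-C(n+n_2)$. A grid of cubes $q'$ of side $\delta$ yields $n_2\lesssim\delta^{-3}\sum n_{q'}^2\lesssim\delta^{-3}n+\delta^{\alpha-3}S$. Choose $\delta$ small.
\end{proof}

\paragraph{Screened partition functions}
For an open parallelepiped $D$, let $D^-$ be the set of points of $D$ at distance more than $1$ from $\partial D$. Let $\B(D)$ be the space of divergence-free fields in $L^2(\R^3)$ that vanish outside $D$. These fields have mean zero. Let $\B^+(D)=\R^3\oplus\B(D)\subset L^2(D)$. For $h,\beta\in\R^3$ and $y=(\mu,k)\in\R\times\R^3$, define
\begin{align*}
E_D(\omega,\bb;h)&=W(\omega)+\frac12\int_D|\bb-\mm_\omega|^2-h\cdot\sum_im_i,\\
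\hE_D(\omega,\bb;y,h)&=E_D(\omega,\bb;h)-\mu n-k\cdot\int_D\bb,\\
f_D\Big(\frac n{|D|},\beta;h\Big)&=-\frac1{|D|}\log\frac1{n!}\int_{(D^-\times\S^2)^n}\exp\Big(-\min_{\bb\in\beta+\B(D)}E_D(\omega,\bb;h)\Big)\dd\omega,\\
\Pi(y;h)&=\sup\big\{y\cdot w-f_D(w;h):\ D,\ w=(n/|D|,\beta)\big\}.
\end{align*}
Particles in $D^-$ have no $W$-interaction with particles outside $D$, and fields from $\B(D)$ can be added to any divergence-free field. Thus these partition functions can be glued along disjoint domains.

In this section $(y,h)$ ranges over a bounded set. Then $\hE_D\ge-C(n+|D|)$, so $\Pi\le C$. The empty configuration shows $\Pi\ge0$. Expanding the square gives
\begin{equation}\label{shift}
f_D(\rho,\beta+k;h)=f_D(\rho,\beta;h+\sqrt\lambda k)+k\cdot\beta+\tfrac12|k|^2 .
\end{equation}
Since $f_D$ is $\rho$-Lipschitz in $h$, it is therefore Lipschitz in $(\beta,h)$ on bounded sets, uniformly in $D$, wherever it is finite.

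\begin{lem}\label{lem:upper}
For $|D|\ge1$,
\[
\sum_n\frac1{n!}\int_{(D^-\times\S^2)^n}\exp\Big(-\min_{\bb\in\B^+(D)}\hE_D(\omega,\bb;y,h)\Big)\dd\omega\lesssim|D|^3e^{|D|\Pi(y;h)}.
\]
\end{lem}

\begin{proof}
As $\hE_D\ge-C(n+|D|)$, the terms with $n>C'|D|$ sum to at most $1$ if $C'$ is large. For the other terms, the minimizer has the bounded mean $k+\fint_D\mm_\omega$. Rounding this mean to a point $\beta\in|D|^{-1/2}\Z^3$ raises $\hE_D$ by at most $1$. There are $\lesssim|D|^{5/2}$ pairs $(n,\beta)$, and each contributes at most $e^{1+|D|\Pi}$ by the definition of $\Pi$.
\end{proof}

\paragraph{Decomposition into cubes}
Choose $R$ uniformly from $\{J^4,J^8,\dots,J^{4J}\}$. Partition $\T_L$ by a uniformly shifted grid of mesh $R$, and choose one of its cubes $Q$ uniformly. We write $\Av$ for the average over all these choices. In expressions attached to $Q$, macroscopic functions are evaluated at the center of $Q/L$.

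Let $Q^+$ be the concentric cube of side $R+4$, and let $\Gamma_Q$ be the set of points within distance $4$ of $\partial Q$. Let $\omega_Q$ consist of the particles in $Q$. Let $\bb_Q$ be the orthogonal projection of $\bb_\omega|_Q$ onto $\B^+(Q)$, extended to $Q^+$ by its mean $\beta_Q=\fint_Q\bb_\omega$. Then $\bb_Q\in\beta_Q+\B(Q^+)$. The size of $Q$ and the cost of cutting it out are
\begin{align*}
\sigma_Q&=\frac1{|Q|}\Big(S(\omega_Q)+\int_{Q^+}|\bb_Q|^2\Big),\\
d_Q&=\frac1{|Q|}\Big(\int_Q|\bb_\omega-\bb_Q|^2+\int_{\Gamma_Q}\big(|\bb_\omega|^2+|\beta_Q|^2\big)+\sum_{x_i\in\Gamma_Q}S_i(\omega)\Big).
\end{align*}
Directly from the definition,
\begin{equation}\label{cut}
\|1_Q\bb_\omega-1_{Q^+}\bb_Q\|_2^2+\|1_Q\mm_\omega-\mm_{\omega_Q}\|_2^2+\sum_{\substack{x_i\in Q,\ x_j\notin Q\\|x_i-x_j|<2}}|x_i-x_j|^{-\alpha}\lesssim|Q|d_Q .
\end{equation}

\begin{lem}\label{lem:screen}
For every $\omega$ we have $\Av\sigma_Q\lesssim L^{-3}S$ and $\Av d_Q\lesssim J^{-1}L^{-3}S$. If $y=(\mu,k)$ and $h=H_e$ are $C^1$ functions on $\T$ and $k$ is a gradient, then
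\begin{equation}\label{local}
\Big|L^{-3}\Big(U-\sum_i\mu(X_i)\Big)-\Av\frac{\hE_{Q^+}(\omega_Q,\bb_Q;y,h)}{|Q|}\Big|\le o(1)(1+L^{-3}S).
\end{equation}
\end{lem}

\begin{proof}
We have $\|\bb_\omega\|_2^2\le\|\mm_\omega\|_2^2\lesssim S$ and $|\Gamma_Q|\lesssim|Q|/J$. This bounds $\Av\sigma_Q$ and the boundary terms in $d_Q$.

The remaining term of $d_Q$ is the squared distance of $\bb_\omega$ to the linear space $\B^+(Q)$. Split $\bb_\omega$ into the parts with frequencies $|\xi|\le1/(JR)$, $|\xi|\ge J^2/R$, and the band in between. The bands for the $J$ values of $R$ are disjoint, so the middle part contributes at most $J^{-1}\fint|\bb_\omega|^2$ on average. The low part contributes $\lesssim J^{-2}\fint|\bb_\omega|^2$ by Poincar\'e's inequality.

The high part equals $\curl\psi$ with $\|\psi\|_2\lesssim RJ^{-2}\|\bb_\omega\|_2$. Let $\zeta\in C_c^\infty(Q)$ be a cut-off that equals $1$ at distance more than $R/J$ from $\partial Q$, with $|\nabla\zeta|\lesssim J/R$. Then $\curl(\zeta\psi)\in\B(Q)$. Averaging over the shift gives
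\[
\Av\fint_Q|\curl\psi-\curl(\zeta\psi)|^2\lesssim(J^{-1}+J^{-2})\fint_{\T_L}|\bb_\omega|^2 .
\]

To prove \eqref{local}, subtract $\int\bb_\omega\cdot k(\cdot/L)=0$ from \eqref{split} and split all terms over the grid. Freezing the coefficients costs $O(R/L)(1+L^{-3}S)$. By \eqref{cut}, passing to $(\omega_Q,\bb_Q)$ costs $\lesssim\Av\big(d_Q+\sqrt{d_Q(1+\sigma_Q)}\big)$.
\end{proof}

For a symmetric function $G_Q>0$ of $\omega_Q$, write $\|G_Q\|=\sum_n\frac1{n!}\int_{(Q\times\S^2)^n}G_Q$. On any grid, $\frac1{N!}\int\prod_QG_Q\dd\omega\le\prod_Q\|G_Q\|$. So Jensen's inequality gives, for every probability density $p$,
\begin{equation}\label{entropy}
\E\Big[\log(N!\,p)-\sum_Q\log G_Q(\omega_Q)\Big]\ge-\sum_Q\log\|G_Q\| .
\end{equation}
The choice $G_Q=1$ and Lemma~\ref{lem:stab} yield
\begin{equation}\label{Sbound}
c\,\E S\le\E[\log(N!\,p)+U]+C(N+L^3).
\end{equation}

\begin{lem}\label{lem:P}
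The limit \eqref{P} exists, and $\Pi(\mu,k;h)=\frac12|k|^2+P(\mu,h+\sqrt\lambda k)$.
\end{lem}

\begin{proof}
By \eqref{shift}, it suffices to show that the limit equals $\Pi(\mu,0;H)$.

Given $D$ and $w=(n/|D|,\beta)$, fill $\T_L$, up to a volume $O(L^2)$, with translates of $D$ that hold $n$ particles each. Bound \eqref{split} from above using the field $\beta$ plus the optimal element of $\B(D)$ in each translate. This shows that the lower limit is at least $\mu n/|D|-f_D(w;H)$.

For the upper limit, the terms of \eqref{P} with $n>C'L^3$ sum to at most $1$. Consider a term with $n=N\le C'L^3$ that exceeds $1$, and let $p\propto e^{-U}$. The logarithm of this term is $-\E[\log(N!\,p)+U-\mu N]$, so $\E S\lesssim L^3$ by \eqref{Sbound}. Apply \eqref{local}, then \eqref{entropy} with $G_Q=\exp(-\min_{\B^+(Q^+)}\hE_{Q^+})$, and Lemma~\ref{lem:upper}. The logarithm is then at most $L^3(\Pi(\mu,0;H)+o(1))$.
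\end{proof}

\section{The modulated free energy}\label{sec:mod}

From now on we fix a solution as in Theorem~\ref{thm:main} and set
\[
k=\sqrt\lambda\nabla\Phi,\quad b=k+\sqrt\lambda M,\quad h=H_e,\quad y=(\mu,k),\quad w=(\rho,b).
\]
Thus $k$ is a gradient and $\dv b=0$. Define $\tPi(\mu',k';h')=\frac12|k'|^2+\tP(\mu',h'+\sqrt\lambda k')$. Along the solution,
\[
\nabla_y\tPi=w,\qquad\nabla_h\tPi=M .
\]
There is $\delta_1\gtrsim1$ such that, within distance $4\delta_1$ of each value of $(y,h)$, the function $\tPi$ is bounded in $C^3$ and satisfies $\nabla_y^2\tPi\ge c$ and $|\Pi-\tPi|\le\eta$. Hence there is $\delta_2\gtrsim1$ such that each $w'$ with $|w'-w|\le2\delta_2$ equals $\nabla_y\tPi(y';h)$ for a unique $y'\in B_{\delta_1}(y)$. We call $y'$ \emph{dual} to $w'$. It is a Lipschitz function of $w'$.

\begin{lem}\label{lem:lower}
There are $C_0\lesssim1$ and $\epsilon(R)\ge0$, tending to $0$ as $R\to\infty$, with the following property. Let $Q$ be a cube of large side $R$, and let $(w,h)$ be any value of the solution. Let $w'=(n/|Q|,\beta')$ satisfy $|w'-w|\le2\delta_2$, and let $y'$ be dual to $w'$. Then, with $\mathcal C_{Q,n}=\{\omega\in(Q^-\times\S^2)^n:S(\omega)\le C_0|Q|\}$,
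\[
\frac1{|Q|}\log\frac1{n!}\int_{\mathcal C_{Q,n}}\exp\Big(-\min_{\beta'+\B(Q)}E_Q(\omega,\cdot\,;h)\Big)\dd\omega\ge\tPi(y';h)-y'\cdot w'-C\sqrt\eta-\epsilon(R).
\]
\end{lem}

\begin{proof}
Let $0<\epsilon\le\eta_0$ and $\delta=\sqrt{\eta+\epsilon}$. Take a finite $\delta$-net of the admissible pairs $(y',h)$, and let $(y^0,h^0)$ be the net point next to $(y',h)$. Choose $D$ and $w^0=(\rho^0,\beta^0)$, depending only on this point, with
\[
y^0\cdot w^0-f_D(w^0;h^0)\ge\Pi(y^0;h^0)-\epsilon .
\]
For all $\theta\in\R^4$ with $|\theta|=\delta$,
\[
\theta\cdot w^0\le\Pi(y^0+\theta;h^0)-\Pi(y^0;h^0)+\epsilon\le\theta\cdot\nabla_y\tPi(y^0;h^0)+C\delta^2 .
\]
Therefore $|w^0-w'|\lesssim\delta$ and $f_D(w^0;h^0)\le y'\cdot w'-\tPi(y';h)+C\delta$. For small $\eta_0$ we also have $\rho^0\ge\delta_0/2$.

Reserve in $Q$ a slab of volume $C'\delta|Q|$. Fill the rest, up to a volume $O_D(R^2)$, with translates of $D$ holding $\rho^0|D|$ particles each. If $C'\lesssim1$ is large enough and $R$ is large, the number of remaining particles lies between $0$ and $C$ times the volume of the slab. Put them one by one into small balls around the points of a lattice of fixed spacing, well inside the slab. This costs at most $C\delta|Q|$ in energy and entropy. Summing over the assignments of labels and using the Lipschitz bound after \eqref{shift}, we obtain $f_Q(w';h)\le f_D(w^0;h^0)+C\delta$.

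Finally, $E_Q\ge cS-C|Q|$. So for large $C_0$, the configurations outside $\mathcal C_{Q,n}$ carry less than half of the integral that defines $f_Q$. As $\epsilon$ was arbitrary, the lemma follows.
\end{proof}

Define
\[
\cH(t)=L^{-3}\,\E\Big[\log(N!\,p)+U-\sum_i\mu(t,X_i)\Big]+\int_\T\tPi(y;h).
\]
Let $\rho_Q$ be the number of particles in $Q$ divided by $|Q|$. Let $M_Q=|Q|^{-1}\sum_{x_i\in Q}m_i$ and $w_Q=(\rho_Q,\beta_Q)$. By Lemma~\ref{lem:stab}, $|w_Q|^2+|M_Q|^2\lesssim\sigma_Q$. For a constant $\Lambda\ge1$, put
\[
\Delta_Q=|w_Q-w|^2+|M_Q-M|^2+\sigma_Q1_{\sigma_Q>\Lambda}.
\]

\begin{prop}\label{prop:coer}
\emph{(i)} We have $\limsup_{L\to\infty}\cH(0)\lesssim\sqrt\eta$.

\emph{(ii)} There is $\Lambda\lesssim1$ such that, if $\sup_t\E S=O(L^3)$, then $c\,\E\Av\Delta_Q\le\cH+\eta+o(1)$.
\end{prop}

\begin{proof}
(i) By \eqref{H3}, we need a lower bound for $\frac1{N!}\int_{\Omega_N}\exp(-U+\sum_i\mu(X_i))\dd\omega$ at $t=0$. Fix a grid of mesh $R$. Choose integers $n_Q$ with sum $N$ and $|n_Q/|Q|-\rho|\le2/|Q|$, which is possible for large $L$. Integrate only over configurations with $\omega_Q\in\mathcal C_{Q,n_Q}$ for all $Q$. These lie in $\Omega_N$ for large $L$, since $rL\to0$.

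Bound \eqref{split} from above using $b(\cdot/L)$ plus the optimal element of $\B(Q)$ in each cube. By Lemma~\ref{lem:lower} with $\beta'=b$, the logarithm of the integral, divided by $L^3$, is at least $\int(\tPi-k\cdot b)-C\sqrt\eta$, up to errors that vanish as $L\to\infty$ and then $R\to\infty$. Since $\int k\cdot b=0$, this proves (i).

(ii) Write $\hE=\hE_{Q^+}(\omega_Q,\bb_Q;y,h)$. Lemma~\ref{lem:stab} gives $\hE\ge|Q|(c\sigma_Q-C\sqrt{\sigma_Q})$. We can therefore fix $\Lambda$ so that $\hE-c|Q|\Delta_Q\ge|Q|$ whenever $\sigma_Q>\Lambda$.

Now let $\sigma_Q\le\Lambda$, so that $\Delta_Q\lesssim1$. Let $\nabla\tPi=(w,M)\in\R^7$. Choose $C_1$ such that, for $|\theta|\le\delta_1$,
\[
\Pi((y,h)+\theta)\le\tPi+\eta+\ell(\theta),\qquad\ell(\theta):=\theta\cdot\nabla\tPi+C_1|\theta|^2 .
\]
Let $\theta$ be $c'(w_Q-w,M_Q-M)$, rounded to $R^{-1}\Z^7$, with $c'$ small. Then $|\theta|\le\delta_1$ and $\theta\cdot(w_Q,M_Q)\ge\ell(\theta)+\frac{c'}2\Delta_Q-C/R$.

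In both cases, after decreasing $c$, we have $\exp(-\hE+c|Q|\Delta_Q)\le G_Q(\omega_Q)$, where
\[
G_Q=e^{-|Q|}+\sum_{\theta\in R^{-1}\Z^7,\ |\theta|\le\delta_1}\exp\Big(-\min_{\B^+(Q^+)}\hE_{Q^+}(\omega_Q,\cdot\,;(y,h)+\theta)-|Q|\ell(\theta)+CR^2\Big).
\]
Lemma~\ref{lem:upper} and $\tPi+\eta\ge0$ give $\log\|G_Q\|\le|Q|(\tPi+\eta+C/R)$. Insert this in \eqref{entropy}, average over the grid, and use \eqref{local}.
\end{proof}

\section{Approximations for the fluid velocity}\label{sec:fluid}

\begin{lem}\label{lem:ell}
For $\omega\in\Omega_N$ and all loads, $L^{-6}\sum_i(r^{-1}|F_i|^2+r^{-3}|T_i|^2)\lesssim\|\nabla u[\F]\|_2^2$.
\end{lem}

\begin{proof}
Call the sum $\Sigma$. The balls $B_{2r}(X_i)$ are disjoint. By cutting off vector potentials, we find $\phi\in\mathcal V_\omega$ supported in these balls, with $\phi=r^{-1}F_i+r^{-3}T_i\times(X-X_i)$ on $B_i$ and $\|\nabla\phi\|_2^2\lesssim\Sigma$. Test \eqref{stokes} with $\phi$.
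\end{proof}

Let $\F^*=(-\nabla\mu(X_i),0)_i$, $u^*=u[\F^*]$ and $v_L=u-\kappa_L\nabla\mu$.

\begin{lem}\label{lem:fluid}
For $\omega\in\Omega_N$ we have $\|\nabla u^*\|_2^2\lesssim L^{-3}S$. If $S(\omega)\lesssim L^3$, there is $\tilde u\in\mathcal V_\omega$ with $\tilde u\equiv v_L(X_i)$ on each $B_i$ and
\[
\|\nabla(u^*-\tilde u)\|_2^2\lesssim\Av\Delta_Q+o(1),\qquad\|\tilde u-u\|_2\le o(1).
\]
\end{lem}

\begin{proof}
Let $\delta\le1/L$, and let $\vartheta$ be supported in $B_\delta$ with $\int\vartheta=1$ and $|\vartheta|\lesssim\delta^{-3}$. Take a grid of mesh $R\ge1$. For $\phi\in H^1(\T)$, let $\bar\phi_i$ be the mean of $\phi$ over the cube $Q/L$ that contains $X_i$. We use $\|\vartheta\|_{6/5}\lesssim\delta^{-1/2}$, the Sobolev--Poincar\'e inequality on the tripled cubes, and $\sum_Q(|Q|\rho_Q)^2\lesssim R^3S$. This gives
\begin{equation}\label{sob}
L^{-3}\sum_i\Big|\int\vartheta(\cdot-X_i)\phi-\bar\phi_i\Big|\lesssim\Big(\frac{R^3}{L^3\delta}\Big)^{1/2}(L^{-3}S)^{1/2}\|\nabla\phi\|_2 .
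\end{equation}
Take $R=1$ and let $\vartheta$ be the normalized indicator of $B_r$. Since $L^3r\gtrsim1$ and $L^{-3}\sum_i|\bar\phi_i|\lesssim(L^{-3}S)^{1/2}\|\phi\|_2$, we get $|\langle\F^*,\phi\rangle|\lesssim(L^{-3}S)^{1/2}\|\nabla\phi\|_2$ on $\mathcal V_\omega$. This is the first claim.

If $S\lesssim L^3$, then $|X_i-X_j|\ge\delta:=cL^{-1-3/\alpha}$ for $i\ne j$. Note that $r\ll\delta$ by \eqref{H2}, and that $L^3\delta\to\infty$. Cutting off a vector potential of $u-u(X_i)$ in each $B_{2r}(X_i)$ gives $u^\flat\in\mathcal V_\omega$ with $u^\flat=u(X_i)$ on $B_i$ and $\|\nabla(u^\flat-u)\|_2^2\lesssim Nr^3\to0$.

Let $\varsigma_r$ be the uniform probability on $\partial B_r$ and $g=\varsigma_r*|\cdot|/(8\pi)$. Then $-\Delta^2g=\varsigma_r$, and $8\pi g=r+|X|^2/(3r)$ in $B_r$. Let $\tilde g$ be $g$ times a cut-off at scale $\delta$ that equals $1$ on $B_{\delta/4}$ and is supported in $B_{\delta/2}$. Then $-\Delta^2\tilde g=\varsigma_r-\vartheta$ with $\vartheta$ as above. Define
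\[
\tilde u=u^\flat+\sum_iu_i,\qquad u_i=-L^{-3}(\Delta\tilde g\Id-\nabla^2\tilde g)(\cdot-X_i)\,\nabla\mu(X_i).
\]
The $u_i$ are divergence-free, have disjoint supports and equal $-\kappa_L\nabla\mu(X_i)$ on $B_i$. Moreover, $\sum_i\|u_i\|_2^2\lesssim L^{-3}\delta$.

For $\phi\in\mathcal V_\omega$, the mean over $\partial B_i$ is $\phi(X_i)$. Also, $(\nabla H)^TM=\nabla[\tP(\mu,H)]-\rho\nabla\mu$. Hence
\[
\int\nabla(u^*-\tilde u):\nabla\phi=\int\rho\nabla\mu\cdot\phi-L^{-3}\sum_i\nabla\mu(X_i)\cdot\int\vartheta(\cdot-X_i)\phi+\int\nabla(u-u^\flat):\nabla\phi .
\]
By \eqref{sob}, we may replace $\int\vartheta(\cdot-X_i)\phi$ by $\bar\phi_i$ at a cost $o(1)\|\nabla\phi\|_2$, on each of our grids. Averaging over the grid bounds the right-hand side by $\big(C(\Av|\rho_Q-\rho|^2)^{1/2}+o(1)\big)\|\nabla\phi\|_2$. Take $\phi=u^*-\tilde u$.
\end{proof}

\section{Effective stress in local equilibrium}\label{sec:stress}

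Let $v=u-\kappa\nabla\mu$ and $D_t=\partial_t+v\cdot\nabla$. Set
\[
A=\nabla v,\qquad\dot h=D_th,\qquad a=\partial_tb+\curl(b\times v)=D_tb+b\tr A-Ab .
\]
We deform a cube $Q$, with these coefficients frozen and the origin at its center. For $|s|\le c$ let $A_s=\Id+sA$ and
\[
\omega^s=(A_sx_i,m_i)_i,\quad\bb^s(A_sx)=\frac{A_s\bb(x)}{\det A_s}+sa,\quad E^s(\omega,\bb)=E_{A_sQ^+}(\omega^s,\bb^s;h+s\dot h).
\]
This maps $\B^+(Q^+)$ to $\B^+(A_sQ^+)$ and particles in $Q$ into $(A_sQ^+)^-$. Write $\kk=\bb-\mm_\omega$ and $\mm^A_\omega(x)=\sqrt\lambda\sum_im_i\,A(x-x_i)\cdot\nabla\chi(x-x_i)$. Changing variables back to $Q^+$, we find
\begin{multline}\label{dE}
\partial_sE^s|_{s=0}=\sum_{i<j}A(x_i-x_j)\cdot\nabla W_{ij}(x_i-x_j)-\dot h\cdot\sum_im_i\\
+\int_{Q^+}\Big(\tfrac12|\kk|^2\tr A+\kk\cdot(A\bb-\bb\tr A+a-\mm^A_\omega)\Big).
\end{multline}
By \eqref{H1} and Lemma~\ref{lem:stab}, the same change of variables gives
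\begin{equation}\label{d2E}
|\partial_sE^s(\omega_Q,\bb_Q)|+|\partial_s^2E^s(\omega_Q,\bb_Q)|\lesssim|Q|(1+\sigma_Q).
\end{equation}
The observable that we need, and its predicted value, are
\begin{align*}
O_Q&=|Q|^{-1}\partial_sE^s(\omega_Q,\bb_Q)|_{s=0}-\rho_Q\tr A,\\
\bar O(y')&=k'\cdot(Ab'+a)-\tPi(y';h)\tr A-M'\cdot\dot h,
\end{align*}
where $y'=(\mu',k')$ and $(\rho',b',M')=\nabla\tPi(y';h)$. The coefficient of $A$ in $\bar O$ is the Maxwell stress $k'\otimes b'-\tPi\Id$.

We call $Q$ \emph{good} if $\sigma_Q\le\Lambda$, $|w_Q-w|\le\delta_2$, $d_Q\le J^{-1/2}$, and no particle of $\omega_Q$ lies within distance $R^{-3}$ of $\partial Q$. For good $Q$, let $y_Q$ be dual to $w_Q$. Put
\[
\gamma^2=\sqrt\eta+J^{-1/4}+\sup_{R\ge J}\epsilon(R),\qquad I(t)=\E\sum_i\big(L^{-2}|F_i|^2+|T_i|^2\big).
\]
Thus $I$ is the Fisher information of $p$ relative to $e^{-U}$ in the variables $(x_i,m_i)$.

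\begin{prop}\label{prop:stress}
There are $C_2\lesssim1$ and $C_J<\infty$, independent of $L$ and $t$, such that
\[
\Av\mathbb P\big[Q\text{ is good and }O_Q>\bar O(y_Q)+C_2\gamma\big]\le J^{-1}+C_JL^{-3}I(t).
\]
\end{prop}

\begin{proof}
Fix $Q$, the labels of the $n$ particles in $Q$, and the configuration $\omega^e$ outside $Q$. In this proof, $\omega\in(Q\times\S^2)^n$ denotes the inner configuration. Let $\mathcal U(\omega)=U(\omega\cup\omega^e)$ and $\nu=e^{-\mathcal U}\mathrm d\omega$. Let $\mathcal A$ be the set of $\omega$ for which the event occurs.

Cover $\mathcal A$ by $\lesssim R^3$ nonempty sets $\mathcal A'=\mathcal A\cap\{|\beta_Q-\beta'|\le1/R\}$ with $\beta'\in R^{-1}\Z^3$. Fix one of them. Let $y'$ be dual to $w'=(n/|Q|,\beta')$, and write $f'=y'\cdot w'-\tPi(y';h)$.

\medskip\noindent\textbf{Step 1:} \emph{Removal of the exterior.}
For $\omega'\in\mathcal C_{Q,n}$, let $E'(\omega')$ be the minimum of $E_Q(\omega',\beta'+\bb';h)$ over $\bb'\in\B(Q)$, and let $\bb'$ be the minimizer. We claim that, for all $\omega\in\mathcal A'$,
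\begin{equation}\label{swap}
\mathcal U(\omega')-\mathcal U(\omega)\le E'(\omega')-E^0(\omega,\bb_Q)+C|Q|J^{-1/4}.
\end{equation}
Here $\bb_Q$ is built from $\bb=\bb_{\omega\cup\omega^e}$. Let
\[
E^e=W(\omega^e)+\frac12\int_{\T_L\setminus Q}|\bb-\mm_{\omega^e}|^2-\sum_{x_i\notin Q}m_i\cdot H_e(X_i).
\]
Since $Q$ is good, \eqref{cut} and the bound on $\bb$ in $\Gamma_Q$ give $\mathcal U(\omega)=E^e+E^0(\omega,\bb_Q)+O(|Q|J^{-1/4})$.

To bound $\mathcal U(\omega')$, use in \eqref{split} the divergence-free field $\bb-1_Q(\bb_Q-\beta_Q)+\bb'$. It equals $\bb$ outside $Q$. Inside $Q$, its difference from $\mm_{\omega'}+\mm_{\omega^e}$ is
\[
(\beta'+\bb'-\mm_{\omega'})+(\bb-\bb_Q+\beta_Q-\beta'-\mm_{\omega^e}).
\]
The squared $L^2(Q)$ norms of the two brackets are $\lesssim|Q|$ and $\lesssim|Q|J^{-1/2}$. Hence $\mathcal U(\omega')\le E^e+E'(\omega')+C|Q|J^{-1/4}$, which proves \eqref{swap}.

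Exponentiate \eqref{swap}, integrate over $(\omega,\omega')\in\mathcal A'\times\mathcal C_{Q,n}$, and apply Lemma~\ref{lem:lower}. This yields
\begin{equation}\label{ratio}
\frac{\nu(\mathcal A')}{\nu(\mathcal C_{Q,n})}\le e^{|Q|(f'+C\gamma^2)}\,\frac1{n!}\int_{\mathcal A'}e^{-E^0(\omega,\bb_Q)}\dd\omega .
\end{equation}

\noindent\textbf{Step 2:} \emph{Deformation.}
Take $s=\gamma$, which is small if $\eta_0$ is small and $J$ is large. On $\mathcal A'$ we have $|y_Q-y'|\lesssim1/R\le\gamma^2$. So \eqref{d2E} gives
\begin{equation}\label{taylor}
E^0\ge E^{-s}+sn\tr A+|Q|\big(s\bar O(y')+(C_2-C)\gamma^2\big).
\end{equation}
Let $D=A_{-s}Q^+$. On $\mathcal A'$, up to errors $O(\gamma^2|Q|)$,
\begin{align*}
\mu'n+k'\cdot\int_D\bb_Q^{-s}&=|Q|\big(y'\cdot w'-sk'\cdot(A\beta'+a)\big),\\
|D|\,\Pi(y';h-s\dot h)&=|Q|\big(\tPi(y';h)(1-s\tr A)-sM'\cdot\dot h\big),\\
\log(\det A_{-s})^{-n}&=sn\tr A .
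\end{align*}
Moreover,
\[
E^{-s}\ge\min_{\B^+(D)}\hE_D(\omega^{-s},\cdot\,;y',h-s\dot h)+\mu'n+k'\cdot\int_D\bb_Q^{-s}.
\]
The change of variables $\omega\mapsto\omega^{-s}$ and Lemma~\ref{lem:upper} therefore give
\[
\frac1{n!}\int_{\mathcal A'}e^{-E^{-s}}\dd\omega\le\exp\Big(sn\tr A+|Q|\big(-f'+s\bar O(y')+C\gamma^2\big)\Big).
\]
Combine this with \eqref{ratio} and \eqref{taylor}, choose $C_2$ large, and sum over $\beta'$. As $R\ge J^4$, we obtain for every $\omega^e$
\begin{equation}\label{small}
\nu(\mathcal A)\le CR^3e^{-\gamma^2R^3}\nu(\mathcal C_{Q,n})\le\frac1{2J}\nu(\mathcal C_{Q,n}).
\end{equation}

\noindent\textbf{Step 3:} \emph{From $\nu$ to $p$.}
The configurations of $n$ distinct points of the open cube $Q$, with their moments, form a connected manifold. Both $\mathcal A$ and $\mathcal C_{Q,n}$ lie in a compact subset that depends only on $R$ and on $n\le\Lambda|Q|$. Fix a smooth, connected, relatively compact open set $\Omega'$ containing this subset. For large $L$, the hard core of $\Omega_N$ places no constraint on $\omega\in\Omega'$.

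Suppose that there is $\omega^0\in\mathcal A$, and let $\kk=\kk_{\omega^0\cup\omega^e}$. Then $\Gamma_Q$ contains at most $|Q|$ exterior particles, and $\|\kk\|^2_{L^2(Q^+)}\lesssim|Q|$. The field energies of $\omega\cup\omega^e$ and $\omega^0\cup\omega^e$ differ by
\[
-\int_{Q^+}\kk\cdot(\mm_\omega-\mm_{\omega^0})+\tfrac12\|\cP(\mm_\omega-\mm_{\omega^0})\|_2^2 .
\]
So the oscillation of $\mathcal U$ on $\Omega'$ is bounded independently of $\omega^e$, $t$ and $L$. Hence $\nu|_{\Omega'}$ satisfies a Poincar\'e inequality with a constant $C_J$. Applied to $\psi=(pe^{\mathcal U})^{1/2}$, it gives
\[
\int_{\mathcal A}p\dd\omega\le2\frac{\nu(\mathcal A)}{\nu(\Omega')}\int_{\Omega'}p\dd\omega+2C_J\int_{\Omega'}|\nabla_{x,m}\psi|^2\dd\nu .
\]
Use \eqref{small}, integrate over $\omega^e$, sum over the labels, and average over $Q$. A given particle lies in a fraction $R^3/L^3$ of the cubes of side $R$, so the claim follows after enlarging $C_J$.
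\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1:} \emph{Free energy inequalities.}
Test \eqref{FP} with $\log(p+\delta)+U$ and let $\delta\to0$. The flips satisfy detailed balance, so their contribution is nonpositive in the limit. In time-integrated form,
\[
\frac{\mathrm d}{\mathrm dt}L^{-3}\E[\log(N!\,p)+U]+\E\|\nabla u_N\|_2^2\le L^{-3}\E[\partial_tU]\lesssim1 .
\]
By Proposition~\ref{prop:coer}(i) and \eqref{Sbound}, both $\sup_tL^{-3}\E S$ and $\int_0^T\E\|\nabla u_N\|_2^2\dd t$ stay bounded as $L\to\infty$. Lemma~\ref{lem:ell} then gives
\begin{equation}\label{fisher}
L^{-3}\int_0^TI\dd t\lesssim\big(rL+(rL)^3\big)\int_0^T\E\|\nabla u_N\|_2^2\dd t\to0 .
\end{equation}
The flips do not change $\sum_i\mu(X_i)$, and $u_N-u^*=u[\F-\F^*]$. Therefore
\begin{multline}\label{dH}
\frac{\mathrm d\cH}{\mathrm dt}\le-\E\|\nabla(u_N-u^*)\|_2^2-\E\langle\F-\F^*,u^*\rangle\\
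+L^{-3}\E\Big[\partial_tU-\sum_i\partial_t\mu(X_i)\Big]+\int_\T\partial_t\tPi .
\end{multline}
Here and below, derivatives of $\tPi$ in $(t,X)$ are taken along the solution.

\medskip\noindent\textbf{Step 2:} \emph{Replacement of $u^*$.}
We have $L^{-3}S\le\Av(\sigma_Q+d_Q)$. Lemma~\ref{lem:screen} thus gives $L^{-3}S\le2\Lambda+2\Av\Delta_Q$ for large $J$. Let $\Theta=\zeta(L^{-3}\sum_{i<j}V(x_i-x_j))$, where the cut-off $\zeta$ equals $1$ on $[0,C_3]$ and vanishes beyond $2C_3$. For large $C_3\lesssim1$, the inequality $\Theta<1$ forces $L^{-3}S\ge4\Lambda$. Hence
\begin{equation}\label{theta}
(1-\Theta)(1+L^{-3}S)\lesssim\Av\Delta_Q .
\end{equation}
On the support of $\Theta$ we have $S\lesssim L^3$. So $\Theta$ vanishes near $\partial\Omega_N$, and $\tilde u$ is defined on its support. By Lemma~\ref{lem:fluid} and \eqref{theta},
\begin{equation}\label{ustar}
\|\nabla(u^*-\Theta\tilde u)\|_2^2\lesssim\Av\Delta_Q+o(1).
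\end{equation}
Consequently, by \eqref{stokes},
\[
|\langle\F-\F^*,u^*-\Theta\tilde u\rangle|\le\tfrac12\|\nabla(u_N-u^*)\|_2^2+C\Av\Delta_Q+o(1).
\]
An integration by parts in $\omega$ gives
\begin{multline*}
-\E\langle\F-\F^*,\Theta\tilde u\rangle=L^{-3}\E\sum_i\Big[\Theta\,v_L(X_i)\cdot\nabla_{X_i}U\\
-\Theta\,(\dv v_L+v_L\cdot\nabla\mu)(X_i)-v_L(X_i)\cdot\nabla_{X_i}\Theta\Big].
\end{multline*}
By \eqref{H1}, $|\sum_iv_L(X_i)\cdot\nabla_{X_i}\Theta|\lesssim1$, so the last term is $O(L^{-3})$.

The computation in Step 3 shows that $|\sum_i\phi(X_i)\cdot\nabla_{X_i}U|\lesssim\|\phi\|_{C^2}S$ for every vector field $\phi$. We may thus replace $v_L$ by $v$ at a cost $O(|\kappa_L-\kappa|)$. The integrands in the second line of \eqref{dH} are bounded, so \eqref{theta} lets us insert a factor $\Theta$ there. We arrive at
\begin{equation}\label{dH2}
\frac{\mathrm d\cH}{\mathrm dt}+\frac12\E\|\nabla(u_N-u^*)\|_2^2\le\E[\Theta\mathcal R]+C\,\E\Av\Delta_Q+o(1),
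\end{equation}
where
\[
\mathcal R=L^{-3}\Big(\partial_tU+\sum_iv(X_i)\cdot\nabla_{X_i}U-\sum_i(\tr A+D_t\mu)(X_i)\Big)+\int_\T\partial_t\tPi .
\]

\noindent\textbf{Step 3:} \emph{Localization of $\mathcal R$.}
Let $\tilde v=Lv(\cdot/L)$. We apply the operator $\partial_t+\sum_i\tilde v(x_i)\cdot\nabla_{x_i}$ to \eqref{split}. The first and last terms of \eqref{split} give the two sums in \eqref{dE}, with $A$ and $\dot h$ evaluated at $X_i$, up to $O(S/L)$. The field energy gives
\[
\int_{\T_L}\kk_\omega\cdot\big((\tilde v\cdot\nabla)\mm_\omega-\mm_\omega^A\big)+O(S/L).
\]
Now $\mm_\omega=\bb_\omega-\kk_\omega$, and the gradient $\kk_\omega$ is orthogonal to
\[
\curl(\bb_\omega\times\tilde v)=(\tilde v\cdot\nabla)\bb_\omega+\bb_\omega\tr A-A\bb_\omega .
\]
So the last integral equals
\[
\int_{\T_L}\Big(\tfrac12|\kk_\omega|^2\tr A+\kk_\omega\cdot(A\bb_\omega-\bb_\omega\tr A-\mm^A_\omega)\Big).
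\]
The field $a$ is divergence-free, and $D_tk+A^Tk=\partial_tk+\nabla(v\cdot k)$ is a gradient. We may therefore add
\[
0=\int_{\T_L}\Big(\kk_\omega\cdot a(\cdot/L)-\bb_\omega\cdot(D_tk+A^Tk)(\cdot/L)\Big).
\]
All terms are now sums over particles, sums over close pairs, or integrals of polynomials of degree at most two in $(\bb_\omega,\mm_\omega,\mm^A_\omega)$. The bound \eqref{cut} also holds for $\mm^A$. So the proof of \eqref{local} applies and gives, up to an error $o(1)(1+L^{-3}S)$,
\begin{equation}\label{Rloc}
\mathcal R=\Av\big[O_Q-\rho_QD_t\mu-\beta_Q\cdot(D_tk+A^Tk)\big]+\int_\T\partial_t\tPi .
\end{equation}

\noindent\textbf{Step 4:} \emph{Cancellation of the constant and linear terms.}
At fixed $(t,X)$, define
\[
\Psi(y')=\bar O(y')-\rho'D_t\mu-b'\cdot(D_tk+A^Tk).
\]
This function is bounded in $C^2(B_{\delta_1}(y))$. Since $D_t\tPi=\rho D_t\mu+b\cdot D_tk+M\cdot\dot h$, we have
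\[
\Psi(y)=k\cdot a-\partial_t\tPi-\dv(\tPi v),\qquad\text{and so}\qquad\int_\T\partial_t\tPi=-\int_\T\Psi(y).
\]
Consider a variation $(\delta\mu,\delta k)$ of $y'$ at $y$, with induced variations $(\delta\rho,\delta b,\delta M)$. The symmetry of $\nabla^2\tPi$ gives
\[
\delta\rho\,D_t\mu+\delta b\cdot D_tk+\delta M\cdot\dot h=\delta\mu\,D_t\rho+\delta k\cdot D_tb .
\]
Hence
\[
\delta\Psi=-\delta\mu\,(D_t\rho+\rho\tr A)+\delta k\cdot(a+Ab-b\tr A-D_tb)=0,
\]
by the first equation of \eqref{eff} and the definition of $a$. Therefore $|\Psi(y_Q)-\Psi(y)|\lesssim|w_Q-w|^2$ on good cubes.

\medskip\noindent\textbf{Step 5:} \emph{Conclusion.}
On the support of $\Theta$, \eqref{Rloc} and Step 4 give $\mathcal R\le\Av\mathcal R_Q+o(1)$, where
\[
\mathcal R_Q=O_Q-\rho_QD_t\mu-\beta_Q\cdot(D_tk+A^Tk)-\Psi(y),\qquad|\mathcal R_Q|\lesssim1+\sigma_Q .
\]
We distinguish three kinds of cubes.
\begin{itemize}
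\item If $\sigma_Q>\Lambda$ or $|w_Q-w|>\delta_2$, then $|\mathcal R_Q|\lesssim\Delta_Q$.
\item The other cubes that are not good have $|\mathcal R_Q|\lesssim1$. Their fraction is $\lesssim J^{-1/2}$. Indeed, the condition on $d_Q$ is handled by Lemma~\ref{lem:screen} and Markov's inequality. At mesh $R$, the fraction of cubes with a particle within $R^{-3}$ of the boundary is $\lesssim1/R$.
\item On good cubes, $|\mathcal R_Q|\lesssim1$ and $\mathcal R_Q=O_Q-\bar O(y_Q)+\Psi(y_Q)-\Psi(y)$. Outside the event of Proposition~\ref{prop:stress}, this is at most $C(\gamma+\Delta_Q)$.
\end{itemize}
Write $\mathcal D(t)=\E\Av\Delta_Q$. As $\gamma=\eta^{1/4}+o(1)$, we obtain
\[
\E[\Theta\mathcal R]\lesssim\mathcal D+\eta^{1/4}+C_JL^{-3}I+o(1).
\]
Insert this in \eqref{dH2} and integrate in time. By \eqref{fisher} and both parts of Proposition~\ref{prop:coer},
\[
\mathcal D(t)+\int_0^t\E\|\nabla(u_N-u^*)\|_2^2\lesssim(1+t)\eta^{1/4}+\int_0^t\mathcal D+o(1).
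\]
Gronwall's inequality bounds the left-hand side by $Ce^{CT}\eta^{1/4}+o(1)$.

The embedding $H^2\subset C^{1/2}$ gives $\E\|(\rho_N,M_N)-(\rho,M)\|_{H^{-2}}^2\lesssim\mathcal D+o(1)$. Moreover, $H_N-H=-\lambda\cP(M_N-M)$. Finally,
\[
u_N-u=(u_N-u^*)+(u^*-\Theta\tilde u)+\Theta(\tilde u-u)-(1-\Theta)u,
\]
and the last three terms are controlled by \eqref{ustar}, Lemma~\ref{lem:fluid} and \eqref{theta}. Letting $L\to\infty$ and then $J\to\infty$ proves \eqref{main}.
\end{proof}

For Theorem~\ref{thm:low} we use the following case of \cite[Theorem~2.1]{PU}. Let $\nu$ be a finite complex measure on a space $\mathbb X$. Let $\mathcal W$ be a real symmetric pair potential such that, for some $B\ge0$,
\[
\sum_{1\le i<j\le n}\mathcal W(\xi_i,\xi_j)\ge-Bn,\qquad\sup_\xi\int|e^{-\mathcal W(\xi,\cdot)}-1|\dd|\nu|\le e^{-1-2B}.
\]
Let $n!\varphi_n$ be the sum of $\prod_{ij\in G}(e^{-\mathcal W(\xi_i,\xi_j)}-1)$ over the connected graphs $G$ on $n$ vertices. Then the grand canonical partition function with activity measure $\nu$ equals $\exp\sum_{n\ge1}\int\varphi_n\dd\nu^{\otimes n}$. Moreover, for almost every $\xi$,
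\[
\sum_{n\ge2}n\int|\varphi_n(\xi,\cdot)|\dd|\nu|^{\otimes(n-1)}\le e^{1+2B}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:low}]
In this proof, constants depend only on $V$.

\medskip\noindent\textbf{Step 1:} \emph{Truncation.}
Let $\ell=e^{1/\lambda}$, or $\ell=1$ if $\lambda=0$. Put $\chi_\ell=\ell^{-3}\chi(\cdot/\ell)$ and $\psi=\chi*\chi_\ell$. Let $U_\ell$ be the energy in the constant field $H$ with the pair potential
\[
\mathcal W=V+\lambda\,m\cdot(K-K*\psi*\psi)m',
\]
which has range at most $2\ell$. As for \eqref{split}, we have for large $L$
\begin{equation}\label{trunc}
U=U_\ell+\tfrac12\|\cP(\chi_\ell*\mm_\omega)\|_2^2-c_\ell n,\qquad0\le c_\ell=\tfrac\lambda6\|\psi\|_2^2\lesssim\lambda\ell^{-3}.
\end{equation}
Convolution with $\chi_\ell$ is a contraction in $L^2$. Comparing \eqref{trunc} with \eqref{split} therefore gives $\sum_{i<j}\mathcal W\ge W\ge-Cn$. For $|x|\ge1$ we have $|\mathcal W|\lesssim\lambda(|x|^{-3}+\ell^{-3})$. Thus
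\[
\int\sup_{m,m'}|e^{-\mathcal W}-1|\dd x\lesssim1+\lambda\log\ell\lesssim1 .
\]

\noindent\textbf{Step 2:} \emph{Definition of $\tP_\lambda$.}
Take $\nu=e^{\mu+H\cdot m}\mathrm dx\,\mathrm dm$ on $\T_L\times\S^2$. Its mass per unit volume is $z$. The quoted theorem applies for $z\le z_1$, where $z_1$ depends only on $V$. It also applies to complex $(\mu,H)$, with $z$ evaluated at the real parts. By scaling $\nu$,
\begin{equation}\label{ursell}
n\int|\varphi_n(\xi,\cdot)|\dd|\nu|^{\otimes(n-1)}\lesssim(z/z_1)^{n-1}.
\end{equation}
Each term $L^{-3}\int\varphi_n\dd\nu^{\otimes n}$ is independent of $L$ for large $L$. Let $\tP_\lambda$ be the sum of these limits. It is the pressure of $U_\ell$, hence convex. It is holomorphic and bounded for $z<z_1/2$. Its first term is $z$, and its $n$-th term is proportional to $e^{n\mu}$. So \eqref{ursell} and Cauchy's estimates give the stated bounds on $\tP_\lambda$ and its derivatives if $z_0$ is small.

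\medskip\noindent\textbf{Step 3:} \emph{Comparison with $P$.}
Dropping the square in \eqref{trunc} gives
\[
P(\mu,H)\le\tP_\lambda(\mu+c_\ell,H)\le\tP_\lambda(\mu,H)+C\lambda\ell^{-3}.
\]
For the converse, let $\E_\ell$ be the grand canonical expectation for $U_\ell$. Differentiating the series twice in the activity and using \eqref{ursell}, we get for bounded $g$
\[
\operatorname{Var}_\ell\sum_ig(\xi_i)=\sum_n\int\varphi_n\Big(\sum_{i\le n}g(\xi_i)\Big)^2\dd\nu^{\otimes n}\lesssim\int g^2\dd\nu .
\]
By translation invariance, $\E_\ell[\chi_\ell*\mm_\omega]$ is constant, and $\cP$ annihilates constants. Hence
\[
L^{-3}\E_\ell\|\cP(\chi_\ell*\mm_\omega)\|_2^2\le\operatorname{Var}_\ell\big(\chi_\ell*\mm_\omega(0)\big)\lesssim\lambda\|\psi\|_2^2\lesssim\lambda\ell^{-3}.
\]
Jensen's inequality and \eqref{trunc} now give $P\ge\tP_\lambda-C\lambda\ell^{-3}$. The last assertion of the theorem follows from \eqref{main} with $\eta\lesssim e^{-3/\lambda}$.
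\end{proof}

\appendix
\section{Modeling and nondimensionalization}\label{app}

Let $\bar a$ be the range of the steric repulsion, $\bar m$ the magnetic moment of a grain, $\bar\nu$ the viscosity, $\bar e$ the thermal energy and $\mu_0$ the vacuum permeability. The sample has side $L\bar a$. We measure energies in units of $\bar e$, magnetic fields in units of $\bar e/(\mu_0\bar m)$, and time in units of $\bar\nu\bar a^3/\bar e$. Then
\[
\lambda=\frac{\mu_0\bar m^2}{\bar e\,\bar a^3},
\]
and $\lambda\rho/3$ is the Langevin susceptibility. A force $\bar eF/(L\bar a)$ becomes $L^{-3}F$ in viscous units, which explains the factor in \eqref{stokes}. The number $\kappa_L$ is the Stokes--Einstein diffusivity. Our $m_i$ and $H_e$ correspond to $\sigma_i\xi_i$ and $bH$ in \cite{GH}.

\end{document}
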